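\documentclass[reprint,letterpaper,amsmath,amssymb,aps,prl]{revtex4-1}

\begin{document}

\title{Growth fluctuation under arbitrary selection rules in Simon's process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simon's model of preferential attachment fixes how often each frequency class is selected, but not which word of the class is used.
For uniform choice within the class, the growth of an individual word is known to fluctuate exponentially around the mean-field power law.
We determine which fluctuations are possible under arbitrary rules, answering a question of Hashimoto.
A single sum rule per class is necessary and sufficient for a distribution of growth curves to be realizable.
Consequently, if new words appear with probability \(\alpha\), the deviation scale \(X\) can have a given limiting distribution if and only if \(\langle X^{\rho}\rangle\le\Gamma(1+\rho)\), where \(\rho=1/(1-\alpha)\).
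We also solve the family of rules that weight a word by the power \(-\theta\) of its creation time.
The exponential law holds only at \(\theta=0\).
Almost all words stop growing for \(\theta<0\), while the relative fluctuation vanishes for \(\theta>0\) and is Gaussian exactly when \(\theta\ge(1-\alpha)/2\).
\end{abstract}

\maketitle

Preferential attachment goes back to Yule's model for the sizes of biological genera \cite{Yule} and to Simon's model for word frequencies \cite{Simon}.
In Simon's version, a text starts from a single word at time \(t=1\) and gains one word per step.
The added word is new with probability \(\alpha\in(0,1)\) and is a repetition with probability \(\bar\alpha=1-\alpha\).
The frequencies approach a power law, which in rank form is Zipf's law.
The value \(\alpha=1/2\) corresponds to the Barab\'asi--Albert (BA) network \cite{BA,Bornholdt}.

Number the distinct words in order of creation.
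Let \(t_i\) be the creation time of word \(i\), and let \(n_i(t)\) be the number of its occurrences up to time \(t\).
The words with \(n_i(t)=k\) form {\it class} \(k\), whose size is \(f(k,t)\).
Simon assumed only that, given the past, the next step repeats some word of class \(k\) with probability
\begin{align}
  \bar\alpha\,k f(k,t)/t.
  \label{eq:class}
\end{align}
We then say that class \(k\) is {\it called}.
A {\it rule} decides which of its words is repeated, and may use the whole past as well as independent randomness.
Under every rule the class sizes form the same Markov chain, so the rule has no effect on any statistic of the frequency distribution.
Uniform choice within the class gives the usual Yule--Simon process.

For the uniform rule, mean-field theory predicts \(n_i(\lambda t_i)\approx\lambda^{\bar\alpha}\).
Hashimoto \cite{Hashimoto} studied how individual words deviate from this value.
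He expressed the distribution of \(n_i(\lambda t_i)\) by nested sums, reduced it to a geometric law for \(\alpha\to0\), and found numerically that the {\it deviation scale} \(n_i(\lambda t_i)/\lambda^{\bar\alpha}\) has an exponential distribution for other \(\alpha\) too.
The uniform rule and its network analogues are well understood.
Exact and scaling forms of the distribution for one node are available \cite{DMS,KR,Godreche}, as are limit theorems for the underlying triangular urns \cite{Janson} and sharp rates of convergence \cite{PRR}.
Other kinds of individual growth have been obtained by adding fitness \cite{Bianconi}, aging \cite{DM}, or memory \cite{Cattuto}, but these mechanisms give up Eq.~(\ref{eq:class}).

Hashimoto ended his article by asking which fluctuation distributions arise if Eq.~(\ref{eq:class}) is kept and the uniform rule is replaced by another one.
The question bears on data, since tags in social tagging systems fluctuate more than the uniform rule allows \cite{Tags}.
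To our knowledge it has remained open, and we answer it here.
Our approach treats the classes as a chain of queues, with the rule as the order of service, and borrows two ideas from queueing theory.
The first is that a conservation law can delimit the waiting times achievable by scheduling \cite{Kleinrock,Coffman,Bassamboo}.
The second is service by earliest deadline, whose fluid limits are studied in Refs.~\cite{Atar,Shadmi}.
The versions we need are proved below.

We begin by deriving a sum rule obeyed by every rule, and we show that it is the only constraint on the growth curves.
From this we obtain the possible fluctuation distributions, first at fixed \(\lambda\) and then as \(\lambda\to\infty\).
Finally, we solve a family of age-biased rules that contains the uniform one.
Expectations are written as \(\langle\cdot\rangle\), and limits along a realization of the process hold with probability one.

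Let \(t_{i,k}\) be the time at which word \(i\) enters class \(k\), with \(t_{i,k}=\infty\) if it never does, and put
\begin{align}
  u_{i,k}=t_i/t_{i,k}.
\end{align}
The sequence \(1=u_{i,1}\ge u_{i,2}\ge\cdots\ge0\) encodes the growth curve of the word, because \(n_i(\lambda t_i)\ge k\) exactly when \(u_{i,k}\ge1/\lambda\).
The histogram measured in Ref.~\cite{Hashimoto} has, for a long text, the tail
\begin{align}
  G_k(\lambda)=\lim_{m\to\infty}\frac1m\,\#\{i\le m: n_i(\lambda t_i)\ge k\},
  \label{eq:histogram}
\end{align}
provided that this limit exists.

We call a random sequence \(1=U_1\ge U_2\ge\cdots\ge0\) a {\it profile}.
A rule {\it produces} the profile \(U\) if, with probability one, the empirical distribution of the sequences \((u_{i,k})_{k\ge1}\), \(i\le m\), converges weakly to the distribution of \(U\) as \(m\to\infty\).
Here sequences are given the product topology.
The growth curve of a typical word is then
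\begin{align}
  \nu(\lambda)=\sup\{k:U_k\ge1/\lambda\}.
\end{align}
Indeed, \(G_k(\lambda)=P(\nu(\lambda)\ge k)\) unless \(U_k\) has an atom at \(1/\lambda\), which excludes at most countably many \(\lambda\).
The same holds for joint histograms at several values of \(\lambda\).

Set \(\rho=1/\bar\alpha\).
The tail of the Yule distribution is
\begin{align}
  q_k=\frac{\Gamma(k)\Gamma(1+\rho)}{\Gamma(k+\rho)}
  =\frac{\Gamma(1+\rho)}{k^{\rho}}\bigl[1+O(1/k)\bigr].
  \label{eq:q}
\end{align}
It satisfies \(q_1=1\) and
\begin{align}
  q_k-q_{k+1}=\frac{\rho\,q_k}{k+\rho}=\frac{\rho\,q_{k+1}}{k}.
  \label{eq:qrec}
\end{align}
The number \(F_k(t)\) of words with \(t_{i,k}\le t\) obeys the known strong law \cite{Simon,Chebunin}
\begin{align}
  F_k(t)=\alpha q_k t+o(t).
  \label{eq:lln}
\end{align}
We recall the proof.
The case \(k=1\) is the strong law for coin tosses, and it also gives \(t_i\sim i/\alpha\).
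Assume Eq.~(\ref{eq:lln}) for \(k\), and let \(y_t=F_{k+1}(t)-\alpha q_{k+1}t\).
By Eqs.~(\ref{eq:class}) and (\ref{eq:qrec}), \(y_{t+1}=(1-\bar\alpha k/t)y_t+\eta_t\), where \(\eta_t\) is a bounded martingale difference plus a term tending to zero.
Hence \(\mu_t=\sum_{s<t}\eta_s=o(t)\).
The difference \(z_t=y_t-\mu_t\) satisfies \(|z_{t+1}|\le|z_t|+\bar\alpha k|\mu_t|/t\) for \(t\ge\bar\alpha k\), so that \(z_t=o(t)\) and \(y_t=o(t)\).

Partial summation of Eq.~(\ref{eq:lln}) gives
\begin{align*}
  \sum_{i:\,t_{i,k}\le T}\frac1{t_{i,k}}=\alpha q_k\ln T+o(\ln T).
\end{align*}
Take \(T=t_m\) and extend the sum to all \(i\le m\).
This adds at most \(m\) terms, each smaller than \(1/t_m\le1/m\).
Since \(1/t_{i,k}=[\alpha+o(1)]u_{i,k}/i\), every rule obeys the {\it sum rule}
\begin{align}
  \lim_{m\to\infty}\frac1{\ln m}\sum_{i\le m}\frac{u_{i,k}}{i}=q_k.
  \label{eq:sumrule}
\end{align}
If the ordinary averages of a bounded sequence converge, its logarithmic averages have the same limit.
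Therefore a profile produced by a rule must satisfy
\begin{align}
  \langle U_k\rangle=q_k\qquad\mbox{for all \(k\ge1\)}.
  \label{eq:admissible}
\end{align}
We call such profiles {\it admissible}.

Nothing is lost by working with profiles.
Suppose only that the limits (\ref{eq:histogram}) exist for a dense set of \(\lambda\).
Then the empirical distribution of each coordinate \(u_{i,k}\) converges.
By compactness the joint empirical distributions have a limit point, and this is an admissible profile with the given histograms, apart from countably many \(\lambda\).

To prove that Eq.~(\ref{eq:admissible}) is also sufficient, we use two facts.
The first is a {\it counting principle}.
Suppose that the words carry marks \(\zeta_i\) whose empirical distribution converges to that of \(\zeta\).
The words with \(t_i\le yt\) are the first \([\alpha y+o(1)]t\) words.
Hence, weakly as \(t\to\infty\),
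\begin{align}
  \frac1{\alpha t}\sum_{i:\,t_i\le t}\delta_{(t_i/t,\;\zeta_i)}\longrightarrow\mbox{law of }(Y,\zeta),
  \label{eq:counting}
\end{align}
where \(Y\) is uniform on \([0,1]\) and independent of \(\zeta\).

The second is a {\it comparison principle}.
Fix \(k\), and let \(\tilde u_i\in[0,1]\) be numbers whose empirical distribution converges to a law with mean \(q_k\).
Regard \(d_i=t_i/\tilde u_i\) as a deadline for entering class \(k\).
At time \(t\), call word \(i\) {\it late} if \(d_i\le t<t_{i,k}\) and {\it early} if \(t_{i,k}\le t<d_i\).
We claim that if either the late words or the early words number \(o(t)\), then
\begin{align}
  \frac1m\sum_{i\le m}|u_{i,k}-\tilde u_i|\to0.
  \label{eq:comparison}
\end{align}
By Eq.~(\ref{eq:counting}), the number \(D(t)\) of words with \(d_i\le t\), that is, with \(t_i/t\le\tilde u_i\), is \(\alpha q_kt+o(t)\).
The number of late words minus the number of early words is \(D(t)-F_k(t)=o(t)\).
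So the total number \(B(t)\) of late and early words is \(o(t)\).
Now \(|u_{i,k}-\tilde u_i|\) equals the integral of \(t_i/t^2\) over the times \(t\ge t_i\) at which word \(i\) is late or early.
The left side of Eq.~(\ref{eq:comparison}) is therefore at most
\begin{align*}
  \frac1m\int_1^{t_m}\frac{B(t)}{t}\,dt
  +\int_1^\infty\min\Bigl\{\frac{B(yt_m)}{m},1\Bigr\}\frac{dy}{y^2}.
\end{align*}
The first term tends to zero because \(t_m\sim m/\alpha\), and the second does so by dominated convergence.
This proves the claim.

Now let \(U\) be any admissible profile.
Give each word at its creation an independent copy \(U^{(i)}\) of \(U\), and define its deadlines by \(d_{i,k}=t_i/U^{(i)}_k\).
The {\it deadline rule} is as follows: when class \(k\) is called, repeat its word with the smallest \(d_{i,k+1}\), breaking ties in favor of the older word.

Let \(D_k(t)\) count the words with \(d_{i,k}\le t\), and let \(L_k(t)\) count those among them that have not entered class \(k\) by time \(t\).
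The empirical distribution of the \(U^{(i)}\) converges to that of \(U\) by the strong law, so that \(\Delta_k(t)=D_k(t)-F_k(t)=o(t)\) as above.
Fix \(t\).
Let \(s\le t\) be the last time at which a word with \(d_{i,k+1}>t\) entered class \(k+1\), and put \(s=0\) if there is no such time.
Consider the set
\begin{align*}
  \mathcal A=\{i: d_{i,k+1}\le t,\ t_{i,k+1}>s\}.
\end{align*}
No member of \(\mathcal A\) is in class \(k\) at time \(s\), since the rule would have preferred it.
Thus every member has \(t_{i,k}>s\).
Those with \(d_{i,k}\le s\) are counted by \(L_k(s)\), and the others satisfy \(s<d_{i,k+1}\le t\).
It follows that
\begin{align*}
  |\mathcal A|\le L_k(s)+D_{k+1}(t)-D_{k+1}(s).
\end{align*}
By the choice of \(s\), all the \(F_{k+1}(t)-F_{k+1}(s)\) words that enter class \(k+1\) during \((s,t]\) belong to \(\mathcal A\).
The remaining members of \(\mathcal A\) are exactly the words counted by \(L_{k+1}(t)\).
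Therefore
\begin{align}
  L_{k+1}(t)\le L_k(s)+\Delta_{k+1}(t)-\Delta_{k+1}(s).
  \label{eq:late}
\end{align}
Since \(L_1=0\) and \(s\le t\), induction gives \(L_k(t)=o(t)\) for every \(k\).
The comparison principle then yields \(m^{-1}\sum_{i\le m}|u_{i,k}-U_k^{(i)}|\to0\) for every \(k\), so the deadline rule produces \(U\).

We have proved our first main result:
{\it a profile is produced by some rule if and only if it satisfies Eq.~(\ref{eq:admissible}).}
The shapes of the distributions of the \(U_k\) and the dependence between them are otherwise free.
For example, the deadline rule for the constant profile \(U_k=q_k\) always repeats the oldest word of the called class.
It gives \(\nu(\lambda)=\max\{k:\lambda q_k\ge1\}\), with no fluctuation at all.

To turn this result into explicit conditions, we need a way of adjusting the means of a sequence.
Let \(1\ge W_1\ge W_2\ge\cdots\ge0\) be random, and suppose that the means \(w_k=\langle W_k\rangle\) satisfy
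\begin{align}
  w_k\to0,\qquad w_k-w_{k+1}\le q_k-q_{k+1}.
  \label{eq:slack}
\end{align}
Then \(q_k-w_k\) is nonincreasing and tends to zero.
Put \(v_1=1\) and \(v_k=(q_k-w_k)/(1-w_k)\) for \(k\ge2\).
This sequence is also nonincreasing, and \(0\le v_k\le q_k\).
With an independent uniform variable \(V\) on \([0,1]\), define
\begin{align}
  U_k=\begin{cases}1&\mbox{if \(V\le v_k\)},\\ W_k&\mbox{if \(V>v_k\)}.\end{cases}
  \label{eq:completion}
\end{align}
This is a profile with \(\langle U_k\rangle=v_k+(1-v_k)w_k=q_k\), which we call the {\it completion} of \(W\).
It agrees with \(W\) for all large \(k\) with probability one, and for all \(k\ge2\) with probability at least \(1-v_2\).

Consider first a fixed \(\lambda>1\), and write \(c=1/\lambda\).
If \(\chi\) is the indicator of \(u_{i,k}\ge c\), then \(c\chi\le u_{i,k}\le c+(1-c)\chi\).
Inserting this in Eq.~(\ref{eq:sumrule}) shows that the histogram, whenever it converges, obeys
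\begin{align}
  \max\Bigl\{0,\frac{\lambda q_k-1}{\lambda-1}\Bigr\}\le G_k(\lambda)\le\min\{1,\lambda q_k\}.
  \label{eq:band}
\end{align}
Denote the two bounds by \(G_k^-\) and \(G_k^+\).
They are nonincreasing in \(k\) and satisfy \((1-c)G_k^-+cG_k^+=q_k\).

Conversely, take a distribution on the positive integers whose tail \(G_k\) lies between these bounds.
Because \(G_k^-=0\) for large \(k\), we may truncate it, with an arbitrarily small change in total variation, so that \(G_k=0\) for large \(k\).
Let \(V'\) be uniform on \([0,1]\), and let \(\delta>0\) be small.
Give \(W_k\) the value \(1\), \(c+\delta\), \(c-\delta\), or \(0\) according as \(V'\) lies in \([0,G_k^-]\), \((G_k^-,G_k]\), \((G_k,G_k^+]\), or \((G_k^+,1]\).
Then, independently and with probability \(\epsilon\), replace the whole sequence by zero.
The result is nonincreasing in \(k\) and has means
\begin{align*}
  w_k=(1-\epsilon)\bigl[q_k+\delta(2G_k-G_k^--G_k^+)\bigr].
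\end{align*}
Thus \(w_k-w_{k+1}\le(1-\epsilon)(q_k-q_{k+1})+2\delta(G_k-G_{k+1})\).
Only finitely many differences \(G_k-G_{k+1}\) are nonzero, so Eq.~(\ref{eq:slack}) holds once \(\delta\) is small enough for the given \(\epsilon\).
The completion has no atom at \(c\).
Its \(\nu(\lambda)\) has the prescribed distribution up to a total variation error of \(\epsilon+v_2=O(\epsilon+\delta)\).
Hence {\it the histograms attainable at a fixed \(\lambda\), together with their limits in total variation, are exactly the distributions that obey Eq.~(\ref{eq:band}).}

We next let \(\lambda\to\infty\), and we allow any growth exponent \(\gamma>0\).
Suppose that \(\nu(\lambda)/\lambda^\gamma\) converges in distribution to a finite variable \(X\).
For \(x>0\) and \(\lambda=(k/x)^{1/\gamma}\), the events \(kU_k^\gamma\ge x\) and \(\nu(\lambda)/\lambda^\gamma\ge x\) coincide.
So \(kU_k^\gamma\) also converges in distribution to \(X\).
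Fatou's lemma and Eq.~(\ref{eq:admissible}) give
\begin{align}
  \langle X^{1/\gamma}\rangle\le\liminf_{k\to\infty}k^{1/\gamma}q_k.
  \label{eq:fatou}
\end{align}
By Eq.~(\ref{eq:q}), the right side is \(0\) for \(\gamma>\bar\alpha\), \(\Gamma(1+\rho)\) for \(\gamma=\bar\alpha\), and \(\infty\) for \(\gamma<\bar\alpha\).

For the converse, let \(X\ge0\) be a finite variable satisfying Eq.~(\ref{eq:fatou}).
If \(\gamma=\bar\alpha\), take
\begin{align*}
  W_k=\min\bigl\{1,\;q_kX^\rho/\Gamma(1+\rho)\bigr\}.
\end{align*}
Then \(W_k-W_{k+1}\le(q_k-q_{k+1})X^\rho/\Gamma(1+\rho)\), and taking expectations gives Eq.~(\ref{eq:slack}).
If \(\gamma<\bar\alpha\), take
\begin{align*}
  W_k=\min\bigl\{\gamma q_k,\;(X/k)^{1/\gamma}\bigr\}.
\end{align*}
From \(k\) to \(k+1\), the first entry of this minimum loses the fraction \(\rho/(k+\rho)\) of its value.
The second loses at most the fraction \(1/[\gamma(k+1)]\), by Bernoulli's inequality.
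Both fractions are at most \(\rho/[\gamma(k+\rho)]\), so
\begin{align*}
  W_k-W_{k+1}\le\frac{\rho\,W_k}{\gamma(k+\rho)}\le q_k-q_{k+1},
\end{align*}
and Eq.~(\ref{eq:slack}) holds again.
In both cases \(kW_k^\gamma\to X\), and so the completion satisfies \(kU_k^\gamma\to X\) with probability one.
If \(\nu=\nu(\lambda)\) tends to infinity, the inequalities
\begin{align*}
  \nu U_{\nu+1}^\gamma\le\nu/\lambda^\gamma\le\nu U_\nu^\gamma
\end{align*}
show that \(\nu/\lambda^\gamma\to X\).
If \(\nu\) stays bounded, then \(U_k=0\) for large \(k\), so \(X=0\) and the same conclusion holds.
The case \(\gamma>\bar\alpha\), \(X=0\) follows from any of these examples.

This is our second main result.
{\it A distribution on \([0,\infty)\) is the large-\(\lambda\) limit of the deviation scale \(\nu(\lambda)/\lambda^{\bar\alpha}\) for some rule if and only if}
\begin{align}
  \langle X^{\rho}\rangle\le\Gamma(1+\rho),\qquad\rho=\frac1{1-\alpha}.
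  \label{eq:moment}
\end{align}
{\it For \(0<\gamma<\bar\alpha\), every distribution on \([0,\infty)\) is the limit of \(\nu(\lambda)/\lambda^\gamma\) for some rule.
For \(\gamma>\bar\alpha\), the only finite limit is zero.}

The exponential law of Ref.~\cite{Hashimoto} gives equality in Eq.~(\ref{eq:moment}), so it is one point on the boundary of the attainable set.
Suitably scaled log-normal laws are attainable too, as are power-law tails \(P(X>x)\propto x^{-a}\) with any \(a>\rho\), but not with \(a\le\rho\).
By Jensen's inequality, \(\langle X\rangle\le\Gamma(1+\rho)^{\bar\alpha}\), with equality only for constant \(X\).
At the BA value \(\alpha=1/2\), the entire condition is \(\langle X^2\rangle\le2\).

Deadline rules are built for a chosen target, so it is natural to ask what a simple perturbation of the uniform rule does.
Fix a real number \(\theta\), and let the {\it age-biased rule} choose word \(i\) in the called class with probability proportional to
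\begin{align}
  \omega_i=t_i^{-\theta}.
\end{align}
Positive \(\theta\) favors old words, and negative \(\theta\) favors new ones.
For \(0<u\le1\) and \(z\ge0\), define
\begin{align*}
  \Phi(u,z)=\bigl[\max\{u^{-\theta}+\theta z,0\}\bigr]^{-1/\theta},
\end{align*}
with \(\Phi(u,z)=ue^{-z}\) when \(\theta=0\), and put \(\Phi(0,z)=0\).
This is the solution of \(\partial_z\Phi=-\Phi^{1+\theta}\) that starts at \(u\) and is stopped at zero.
It is continuous and nondecreasing in \(u\), and \(\Phi(\Phi(u,z),z')=\Phi(u,z+z')\).

We will show that the age-biased rule produces the profile
\begin{align}
  U_k=\Phi(1,S_k),\qquad S_k=\sum_{j<k}b_j\xi_j,
  \label{eq:profile}
\end{align}
where the \(\xi_j\) are independent exponential variables with mean one.
The constants \(b_k>0\) are fixed successively by admissibility.
Namely, the function
\begin{align*}
  M_k(b)=\langle\Phi(U_k,b\xi_k)\rangle
\end{align*}
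decreases continuously and strictly from \(q_k\) to \(0\) as \(b\) runs from \(0\) to \(\infty\), and \(b_k\) is the unique solution of \(M_k(b_k)=q_{k+1}\).

For the proof, let the steps after the first occur at the points of a Poisson process of unit rate on \((1,\infty)\).
We reuse \(t\), \(t_i\), and \(t_{i,k}\) for the resulting continuous times, and \(N(t)\) is the length of the text.
Since \(N(t)/t\to1\), each \(u_{i,k}\) changes by a factor that tends to one as \(i\to\infty\).
Equations (\ref{eq:lln}) and (\ref{eq:counting}) and the comparison principle remain valid, and \(\omega_i\sim t_i^{-\theta}\).

Fix \(k\), and let \(Z(t)\) be the sum of the weights \(\omega_i\) over class \(k\).
A word of that class is repeated at the rate \(h(t)\,\omega_it^{\theta-1}\), where
\begin{align}
  h(t)=\frac{\bar\alpha kf(k,t)}{N(t)}\,\frac{t^{1-\theta}}{Z(t)}
  =\bigl[\alpha q_{k+1}+o(1)\bigr]\frac{t^{1-\theta}}{Z(t)}.
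  \label{eq:h}
\end{align}
We use the standard construction of a Markov jump process from independent exponential variables \(\xi_{i,k}\) of mean one \cite{Anderson}.
In it, word \(i\) leaves class \(k\) when its rate, integrated from \(t_{i,k}\), reaches \(\xi_{i,k}\).
Let \(U^{(i)}\) be the copy of the profile (\ref{eq:profile}) built from \(\xi_{i,1},\xi_{i,2},\dots\).
We prove by induction on \(k\) that
\begin{align}
  \frac1m\sum_{i\le m}|u_{i,k}-U_k^{(i)}|\to0.
  \label{eq:induction}
\end{align}
This is trivial for \(k=1\).
If it holds for \(k\), then the empirical distribution of the pairs \((u_{i,k},\xi_{i,k})\) converges to that of \((U_k,\xi_k)\).

For large \(t\), class \(k\) contains at least \(\epsilon t\) words, for some \(\epsilon>0\).
They were created at distinct steps, so about half of them or more were created between step \(\epsilon t/2\) and step \(N(t)\).
Thus \(Z(t)\) is at least a constant times \(t^{1-\theta}\), and \(\bar h=\limsup h(t)\) is finite.
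Take any \(b>0\) with \(b\bar h<1\).
For all large \(i\), the rate of word \(i\) in class \(k\) is at most \(b^{-1}t_i^{-\theta}t^{\theta-1}\).
If the word leaves the class, the substitution \(y=t_i/t\) gives
\begin{align*}
  b\,\xi_{i,k}\le\int_{u_{i,k+1}}^{u_{i,k}}y^{-1-\theta}\,dy.
\end{align*}
Otherwise \(u_{i,k+1}=0\).
In either case,
\begin{align}
  u_{i,k+1}\le\Phi(u_{i,k},b\xi_{i,k})\qquad\mbox{for all large \(i\)}.
  \label{eq:onesided}
\end{align}

This bound in turn limits \(\bar h\).
Apart from finitely many words, word \(i\) is in class \(k\) at time \(t\) whenever \(\Phi(u_{i,k},b\xi_{i,k})<t_i/t<u_{i,k}\).
On this open set of values of \((t_i/t,u_{i,k},\xi_{i,k})\), the weight \((t_i/t)^{-\theta}\) is positive and continuous.
Equation (\ref{eq:counting}) and Fatou's lemma for weak convergence therefore give
\begin{align*}
  \liminf_{t\to\infty}\frac{Z(t)}{\alpha t^{1-\theta}}
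  &\ge\Bigl\langle\int_{\Phi(U_k,b\xi_k)}^{U_k}y^{-\theta}\,dy\Bigr\rangle\\
  &=\Bigl\langle\int_0^{b\xi_k}\Phi(U_k,z)\,dz\Bigr\rangle\\
  &=\int_0^\infty e^{-z/b}\langle\Phi(U_k,z)\rangle\,dz=bM_k(b),
\end{align*}
where we substituted \(y=\Phi(U_k,z)\).
By Eq.~(\ref{eq:h}), \(b\bar hM_k(b)\le q_{k+1}\).
If \(\bar h>0\), letting \(b\) increase to \(1/\bar h\) gives \(M_k(1/\bar h)\le M_k(b_k)\).
In all cases, then, \(\bar h\le1/b_k\), and Eq.~(\ref{eq:onesided}) holds for every \(b<b_k\).

The comparison principle supplies the opposite bound.
Apply it to class \(k+1\) with \(\tilde u_i=\Phi(u_{i,k},b_k\xi_{i,k})\), whose limiting empirical distribution has mean \(q_{k+1}\).
With finitely many exceptions, a word that is early at time \(t\) satisfies \(\tilde u_i<t_i/t\le\Phi(u_{i,k},b\xi_{i,k})\).
By Eq.~(\ref{eq:counting}), there are at most \(\alpha t[M_k(b)-M_k(b_k)+o(1)]\) such words.
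Since \(b<b_k\) is arbitrary, their number is \(o(t)\), and so \(m^{-1}\sum_{i\le m}|u_{i,k+1}-\tilde u_i|\to0\).
Because \(\Phi\) is uniformly continuous on compact sets, we may replace \(u_{i,k}\) by \(U_k^{(i)}\) in \(\tilde u_i\).
This gives Eq.~(\ref{eq:induction}) for \(k+1\) and proves that the rule produces the profile (\ref{eq:profile}).

It remains to read off the fluctuation.
For \(\theta=0\), we have \(M_k(b)=q_k/(1+b)\) and \(b_k=1/(\bar\alpha k)\).
Then \(\nu(\lambda)\) is a Yule process of rate \(\bar\alpha\) observed at time \(\ln\lambda\), and we recover the classical law \cite{Yule,KR}
\begin{align}
  P\bigl(\nu(\lambda)=n\bigr)=\lambda^{-\bar\alpha}\bigl(1-\lambda^{-\bar\alpha}\bigr)^{n-1}.
\end{align}
Its limit \(\alpha\to0\) is the geometric formula of Ref.~\cite{Hashimoto}, and its limit \(\lambda\to\infty\) is the exponential law of the deviation scale.

For \(\theta<0\), \(U_k\) vanishes as soon as \(S_k\ge1/|\theta|\).
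Since \(\langle U_k\rangle\to0\), the limit \(S_\infty\) is at least \(1/|\theta|\) with probability one.
It has no finite atom, because it contains the independent summand \(b_1\xi_1\).
Hence \(S_\infty>1/|\theta|\), and \(\nu(\lambda)\) increases to a finite random limit.
Moreover, iterating Eq.~(\ref{eq:onesided}) shows that the words that ever reach class \(k\) have upper density at most \(P(S_k\le1/|\theta|)\), which tends to zero.
So all words outside a set of density zero are used only finitely often.

For \(\theta>0\), we need the behavior of \(b_k\).
Put \(\kappa=\rho\theta\) and \(A=\Gamma(1+\rho)^{-\theta}\), so that \(q_k^{-\theta}=Ak^\kappa[1+O(1/k)]\).
Integration by parts in \(\xi_k\), followed by Jensen's inequality, gives
\begin{align*}
  q_k-q_{k+1}=b_k\langle U_{k+1}^{1+\theta}\rangle\ge b_k\,q_{k+1}^{1+\theta}.
\end{align*}
By Eq.~(\ref{eq:qrec}), therefore,
\begin{align}
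  b_k\le\bar b_k\equiv\frac{\rho}{k}\,q_{k+1}^{-\theta}=\rho Ak^{\kappa-1}+O(k^{\kappa-2}).
  \label{eq:bupper}
\end{align}
On the other hand, \(\Phi(1,z)\) is convex and decreasing in \(z\), so \(q_k\ge\Phi(1,\langle S_k\rangle)\).
This means that \(\sum_{j<k}b_j\ge(q_k^{-\theta}-1)/\theta\).
Let \(r_k=\sum_{j\le k}j^{\kappa-2}\).
Both this lower bound and \(\sum_{j<k}\bar b_j\) equal \(Ak^\kappa/\theta+O(r_k)\).
Setting \(R_k=S_k-(Ak^\kappa-1)/\theta\), we obtain
\begin{align}
  0\le\sum_{j<k}(\bar b_j-b_j)=O(r_k),\qquad\langle R_k\rangle=O(r_k).
  \label{eq:defect}
\end{align}

Suppose that \(\kappa\ge1/2\).
The variance \(\sum_{j<k}b_j^2\) of \(R_k\) differs from \(\sum_{j<k}\bar b_j^2\) by \(O(r_k\max\{1,k^{\kappa-1}\})\).
Here \(r_k\) is of order \(1\), \(\ln k\), or \(k^{\kappa-1}\) for \(\kappa<1\), \(\kappa=1\), or \(\kappa>1\), respectively.
The difference is negligible in each case, so
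\begin{align}
  \mathrm{Var}\,R_k\sim\rho^2A^2\times
  \begin{cases}
    k^{2\kappa-1}/(2\kappa-1)&\mbox{if \(\kappa>1/2\)},\\
    \ln k&\mbox{if \(\kappa=1/2\)}.
  \end{cases}
  \label{eq:variance}
\end{align}
Both \(\langle R_k\rangle\) and \(\max_{j<k}b_j\) are negligible compared with the standard deviation.
By Lyapunov's theorem, \(R_k/(\mathrm{Var}\,R_k)^{1/2}\) converges to the standard normal law.

Suppose instead that \(\kappa<1/2\).
Then \(\sum_jb_j^2<\infty\).
The increments of \(\langle R_k\rangle\) are \(b_k-\bar b_k+O(k^{\kappa-2})\), and they are summable by Eq.~(\ref{eq:defect}).
Hence \(R_k\) converges with probability one to
\begin{align}
  R=\lim_{k\to\infty}\langle R_k\rangle+\sum_{j\ge1}b_j(\xi_j-1).
  \label{eq:R}
\end{align}
This variable has a continuous distribution.
It is not Gaussian, since its third cumulant is \(2\sum_jb_j^3>0\).

To return to word counts, let
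\begin{align}
  K=\bigl[\Gamma(1+\rho)\,\lambda\bigr]^{\bar\alpha},
  \label{eq:K}
\end{align}
so that \(AK^\kappa=\lambda^\theta\).
The event \(\nu(\lambda)\ge k\) is the event \(R_k\le A(K^\kappa-k^\kappa)/\theta\).
Take \(k=\lceil K+z\sigma\rceil\), where \(z\) is fixed, \(\sigma\to\infty\), and \(\sigma=o(K)\).
Then
\begin{align*}
  P\Bigl(\frac{\nu(\lambda)-K}{\sigma}\ge z\Bigr)
  =P\Bigl(\frac{-R_k}{\rho AK^{\kappa-1}\sigma}\ge z+o(1)\Bigr).
\end{align*}
Equations (\ref{eq:variance}) and (\ref{eq:R}) now give, in distribution as \(\lambda\to\infty\),
\begin{align}
  \frac{\nu(\lambda)-K}{K^{1-\rho\theta}}&\to-\frac{R}{\rho A}
  &&\mbox{if \(0<\theta<\bar\alpha/2\)},\nonumber\\
  \frac{\nu(\lambda)-K}{\sqrt{K\ln K}}&\to\mathcal N(0,1)
  &&\mbox{if \(\theta=\bar\alpha/2\)},\label{eq:three}\\
  \frac{\nu(\lambda)-K}{\sqrt K}&\to\mathcal N\Bigl(0,\frac{\bar\alpha}{2\theta-\bar\alpha}\Bigr)
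  &&\mbox{if \(\theta>\bar\alpha/2\)},\nonumber
\end{align}
where \(\mathcal N(0,v)\) is the centered normal law with variance \(v\).

Equations (\ref{eq:profile}) and (\ref{eq:three}) are our third main result, and Table~\ref{tab:regimes} collects the cases.
{\it Within the age-biased family, the exponential law holds only at \(\theta=0\).
For every \(\theta<0\) the deviation scale tends to zero, and for every \(\theta>0\) it tends to the constant \(\Gamma(1+\rho)^{\bar\alpha}\).}
This constant is the largest mean allowed by Eq.~(\ref{eq:moment}).
For \(\alpha=1/2\), an arbitrarily weak preference for old words thus replaces the exponential law by the single value \(\sqrt2\), and the remaining fluctuation becomes Gaussian at \(\theta=1/4\).

\begin{table}[t]
  \caption{\label{tab:regimes}%
  Count of a typical word under the age-biased rule as \(\lambda\to\infty\), with \(K\) given by Eq.~(\ref{eq:K}).
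  The class sizes follow the same stochastic process in all five cases.}
  \begin{ruledtabular}
  \begin{tabular}{llll}
    Bias & Size & Width & Limit law\\
    \colrule
    \(\theta<0\) & \(O(1)\) & \(O(1)\) & discrete\\
    \(\theta=0\) & \(\lambda^{\bar\alpha}\) & \(\lambda^{\bar\alpha}\) & exponential\\
    \(0<\theta<\bar\alpha/2\) & \(K\) & \(K^{1-\rho\theta}\) & non-Gaussian\\
    \(\theta=\bar\alpha/2\) & \(K\) & \(\sqrt{K\ln K}\) & Gaussian\\
    \(\theta>\bar\alpha/2\) & \(K\) & \(\sqrt K\) & Gaussian\\
  \end{tabular}
  \end{ruledtabular}
\end{table}

To summarize, Simon's assumption constrains the growth of typical words only through the means \(\langle U_k\rangle=q_k\), and every profile with these means is realized by a deadline rule.
At fixed \(\lambda\) the constraint reduces to the bounds (\ref{eq:band}), and at large \(\lambda\) to the moment inequality (\ref{eq:moment}).
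The frequency distribution, even with its full time evolution, therefore determines neither the shape of the growth fluctuation nor the growth exponent of a typical word.
The exponential law is lost under any nonzero power-law age bias within the classes.

Three problems remain open:
\begin{enumerate}
\item We let the text length tend to infinity first and \(\lambda\) second, as in the histograms of Ref.~\cite{Hashimoto}.
Which of the limit laws survive if each word is followed to infinite time before the average over words is taken?

\item Table~\ref{tab:regimes} shows that the limits \(\theta\to0\) and \(\lambda\to\infty\) do not commute.
What is the crossover distribution when \(\theta\ln\lambda\) is held fixed?

\item Do the anomalous fluctuations of social tags \cite{Tags} obey Eq.~(\ref{eq:band})?
If they do, a rule acting within the classes can approximate the histogram at each given \(\lambda\).
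If they do not, no rule can, and Eq.~(\ref{eq:class}) or the constancy of \(\alpha\) must fail.
\end{enumerate}

\end{document}
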